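\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{A simultaneous plus-construction for unitary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye's generalized plus-construction realizes a homomorphism $\pi_1(X)\to G$ by attaching cells of dimension at most three, and preserves higher homology with coefficients in one $G$-dense ring. For finitely presented groups we remove the density hypothesis for unitary coefficients, including all $C^*$-algebras and algebras of affiliated operators. If $G$ is of type $\mathrm F_3$, a single space works for all these coefficients at once. For arbitrary groups we determine exactly when the construction exists with $C^*$-algebra coefficients. It follows that the theorem of Higson, Roe and Schick on zero-in-the-spectrum examples does not extend to all countable groups, even if infinite $3$-complexes are allowed.
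\end{abstract}

\section{Introduction}

Quillen's plus-construction preserves homology with all local coefficients at once, whereas its generalization by Ye \cite{Ye} is built for one coefficient ring at a time. The purpose of this article is to show that, for unitary coefficients, the generalized construction can also be made independent of the coefficients. We begin with the earlier results.

Kervaire \cite{Ke} and Quillen \cite{Qu} attach low-dimensional cells to a space so as to control both its fundamental group and its homology. The same method gives Varadarajan's Moore spaces $M(G,1)$ \cite{Va} and the integral homology equivalences of Rodr\'{\i}guez and Scevenels \cite{RS}. Farber and Weinberger \cite{FW} adapted it to $\ell^2$-homology. Higson, Roe and Schick \cite{HRS} then proved that a finitely presented group $G$ with $H_q(G;C_r^*(G))=0$ for $q\le 2$ is the fundamental group of a finite $3$-complex that is acyclic over $C_r^*(G)$.

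Ye put these results in a common form. Let $X$ be a CW complex with fundamental group $\pi$, let $\alpha:\pi\to G$ be a homomorphism, and let $\phi:\Z[G]\to R$ be a ring homomorphism. One looks for a CW complex $Y$ such that
\begin{enumerate}
\item[(i)] $Y$ is the union of $X$ and cells of dimensions $1$, $2$ and $3$;
\item[(ii)] $\pi_1(Y)=G$, and $X\to Y$ induces $\alpha$;
\item[(iii)] $H_q(X;R)\to H_q(Y;R)$ is an isomorphism for all $q\ge2$.
\end{enumerate}
By \cite[Theorem 1.1]{Ye}, such a $Y$ exists under three hypotheses. The first is that
\begin{equation}\label{hom}
H_1(\alpha;R)\text{ is injective and }H_2(\alpha;R)\text{ is surjective.}
\end{equation}
The second is that $R$ is a principal ideal domain or $H_1(G,\pi;R)$ is stably free. The third is that $R$ is \emph{$G$-dense}: whenever $M\otimes_{\Z[G]}R$ maps onto a free $R$-module, the image of $M$ contains a basis.

Later work treats manifolds \cite{Ye2,SY}, removes the condition on $H_1$ for integral coefficients \cite{Dr,SY}, and studies surjective $\alpha$ with coefficients in group rings \cite{BLO,CS}. For operator algebras, density was subsequently replaced by \emph{finite} $G$-density, in which the modules are finitely generated (see \cite[Section 2.1]{Ye2}). With such coefficients the attaching maps are found by approximating a basis, as in \cite{HRS}. This needs the group ring to be dense in $R$, and the resulting space depends on $R$. We use explicit attaching maps instead.

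\medskip
\textit{Notation.} Spaces are connected and rings are unital. We put $\Lambda=\Z[G]$ and $H_*(G,\pi;V)=H_*(BG,B\pi;V)$. Chain modules are right modules and coefficients are left modules. A module is stably free if it becomes free after adding a free module of finite rank. A group is of type $\mathrm F_3$ if it has a classifying space with finite $3$-skeleton. We call $R$ \emph{admissible} for $\alpha$ if (\ref{hom}) holds and $H_1(G,\pi;R)$ is a projective $R$-module.

Two classes of rings are defined in Section \ref{rings}. The \emph{symmetric} $G$-rings include every $C^*$-algebra with a homomorphism from $G$ to its unitary group, and the algebra $\mathcal UG$ of affiliated operators. The \emph{approximable} $G$-rings include $\ell^1_{\R}(G)$, and the rings $k$ and $k[G]$ for $k=\Z/p$ or $k\subseteq\Q$.

\begin{theorem}\label{main}
Let $X$ be a CW complex with finitely generated fundamental group $\pi$, and let $\alpha:\pi\to G$ be a homomorphism to a finitely presented group.
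\begin{enumerate}
\item[(a)] For every admissible symmetric $G$-ring $R$ there is a CW complex $Y$ satisfying {\rm(i)--(iii)}.
\item[(b)] If $\pi$ is finitely presented and $G$ is of type $\mathrm F_3$, then one CW complex $Y$ satisfies {\rm(i)--(iii)} for all admissible symmetric $G$-rings simultaneously.
\item[(c)] Let $R_0$ be an admissible approximable $G$-ring with $H_1(G,\pi;R_0)$ stably free. In {\rm(a)} and {\rm(b)}, $Y$ can be chosen to satisfy {\rm(iii)} for $R_0$ as well.
\item[(d)] If in {\rm(a)--(c)} only rings with $H_1(G,\pi;-)=0$ are considered, then finitely many cells suffice.
\end{enumerate}
\end{theorem}

No uniform spectral gap is assumed in (b). We show in Section \ref{sharp} that (a) fails without symmetry, even for a principal ideal domain. It also fails without projectivity or without the condition on $H_1(\alpha)$, and (b) fails without $\mathrm F_3$. The condition on $H_2(\alpha)$ is necessary by Hopf's theorem.

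It remains to ask what happens without any finiteness assumption. The \emph{rational closure} $\Rat\subseteq R$ is the set of entries of the matrices $\phi(T)^{-1}$, where $T$ runs over the square matrices over $\Lambda$ that become invertible over $R$. It is a subring containing $\phi(\Lambda)$ \cite[Section 7.1]{Co}.

\begin{theorem}\label{general}
Let $X$, $\alpha$ and $(R,\phi)$ be arbitrary, and put $N=H_1(G,\pi;\Rat)$. Consider the following statements.
\begin{enumerate}
\item[(A)] $H_1(\alpha;R)$ is injective, and some $Y$ satisfies {\rm(i)--(iii)}.
\item[(B)] $H_2(G,\pi;\Rat)=0$, the $\Rat$-module $N$ has projective dimension at most $2$, and $\Tor_1^{\Rat}(N,R)=\Tor_2^{\Rat}(N,R)=0$.
\end{enumerate}
Then {\rm(B)} implies {\rm(A)}. The two are equivalent if $R$ is a $C^*$-algebra and $\phi(G)$ consists of unitaries. They are also equivalent if $R$ is symmetric or approximable and $H_1(G,\pi;R)$ has flat dimension at most $1$.
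\end{theorem}

The passage from $R$ to $\Rat$ cannot be avoided.

\begin{theorem}\label{counter}
There is a countable group $G$ with $H_q(G;C_r^*(G))=0$ for $q=0,1,2$ such that no CW complex of dimension at most $3$ with fundamental group $G$, finite or infinite, is acyclic over $C_r^*(G)$.
\end{theorem}

Thus the construction proposed in \cite[Section 4.5]{Ye} for groups that are not finitely presented cannot always be carried out. We do not decide whether cells of higher dimension would suffice there.

Theorem \ref{main} has the following consequences for a group $G$ of type $\mathrm F_3$.
\begin{itemize}
\item If $\alpha$ is surjective and $\pi$ is finitely presented, one map $X\to Y$ is a homology equivalence for every unitary representation for which the obvious obstruction vanishes (Corollary \ref{plus}).
\item One $3$-complex is a Moore space for all finite-dimensional unitary representations $V$ with $H_2(G;V)=0$ (Corollary \ref{moore}).
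\item $G$ is the fundamental group of a finite complex with vanishing $L^2$-Betti numbers if and only if $b_q^{(2)}(G)=0$ for $q\le2$ (Corollary \ref{acyclic}).
\end{itemize}

Section \ref{rings} contains the algebra, and Section \ref{constr} proves Theorems \ref{main} and \ref{general}. The applications, the proof of Theorem \ref{counter} and the examples are in Section \ref{appl}.

\section{Symmetric and approximable $G$-rings}\label{rings}

Give $\Lambda$ the involution $g^*=g^{-1}$. For a matrix $a$ over a ring with involution, $a^*$ is the conjugate transpose. Matrices act on columns, and we usually omit $\phi$ from the notation.

\begin{definition}
Let $R$ be a ring with involution and $\phi:\Lambda\to R$ a ring homomorphism preserving the involution.
\begin{enumerate}
\item[(1)] $R$ is a \emph{symmetric $G$-ring} if $1+a^*a$ is invertible for every rectangular matrix $a$ over $R$.
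\item[(2)] $R$ is an \emph{approximable $G$-ring} if it is a quotient of $k[G]$ for a subring $k\subseteq\Q$, or if it is a real Banach algebra with continuous involution in which the image of $\Q[G]$ is dense.
\end{enumerate}
\end{definition}

Symmetry puts no condition on the size of $\phi(\Lambda)$. It holds for real and complex $C^*$-algebras, for the algebra of operators affiliated with a finite von Neumann algebra, and for arbitrary products of symmetric rings. Taking for $a$ a column of ones shows that a symmetric ring is a $\Q$-algebra.

In (2) we use the discrete topology in the first case, and put $k=\Q$ in the second. In both cases $k[G]$ has dense image and the invertible matrices form an open set.

Let $d$ be an $m\times n$ matrix. We call $d$ \emph{split} over $R$ if $dR^n$ is a direct summand of $R^m$. An $n\times m$ matrix $u$ is \emph{adapted} to $d$ over $R$ if $du$ restricts to an automorphism of $dR^n$. The next lemma is a standard consequence of a formula of Kaplansky \cite{Ka}.

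\begin{lemma}\label{adj}
If $d$ is a split matrix over a symmetric ring $R$, then $d^*$ is adapted to $d$.
\end{lemma}

\begin{proof}
For an idempotent matrix $e$, the matrix $z=1+(e-e^*)^*(e-e^*)$ is invertible and self-adjoint, and $ez=ee^*e=ze$. Hence $p=ee^*z^{-1}$ satisfies $p^*=p=p^2$, $pe=e$ and $ep=p$. So every direct summand of a free module of finite rank is the image of a self-adjoint idempotent.

As $\im d$ is projective, $\ker d$ is a direct summand. Let $p$ and $1-q$ be self-adjoint idempotents with images $\im d$ and $\ker d$. There is a matrix $g=qgp$ with $dg=p$ and $gd=q$. Then
\[
dd^*\,g^*g=d(gd)^*g=p,
\]
and taking adjoints gives $g^*g\,dd^*=p$. Both $dd^*$ and $g^*g$ lie in $pM_m(R)p$, which proves the lemma.
\end{proof}

If $d$ is defined over $\Lambda$, then so is $d^*$, and it does not depend on $R$. We can modify it to accommodate one more ring.

\begin{lemma}\label{both}
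Let $d$ be an $m\times n$ matrix over $\Lambda$, and let $R_0$ be an approximable $G$-ring such that $dR_0^n$ is a free direct summand of $R_0^m$. There is a matrix $u$ over $\Lambda$ that is adapted to $d$ over $R_0$ and over every symmetric $G$-ring over which $d$ is split.
\end{lemma}

\begin{proof}
Let the columns of the $m\times r$ matrix $b$ be a basis of $dR_0^n$. Choose matrices $a_0,v_0$ over $R_0$ with $da_0=b$ and $v_0b=1$. Then $bv_0d=d$. For matrices $a,v$ of the same sizes as $a_0,v_0$, put
\[
x=\begin{pmatrix}a&1-avd\end{pmatrix},\quad
y=\begin{pmatrix}v\\1-dav\end{pmatrix},\quad
e=ydx,\quad u=xe^*y.
\]
The matrix $x$ has the right inverse $\binom{vd}{1}$, and $y$ has the left inverse $(da\ \ 1)$.

Take $a,v$ over $k[G]$, and let $R$ be a symmetric $G$-ring over which $d$ is split. Over $R$, the matrix $e$ is split and $y$ maps $\im d$ isomorphically onto $\im e$. Since $y\,du=ee^*y$, Lemma \ref{adj} shows that $u$ is adapted to $d$ over $R$. This holds for every choice of $a$ and $v$.

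Over $R_0$, the restriction of $du$ to $\im d$ has matrix $v_0dub$ in the basis $b$. This matrix depends continuously on $(a,v)$. At $(a_0,v_0)$ we have $e=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$ and $u=a_0v_0$, so $v_0dub=1$. Therefore $v_0dub$ is invertible for suitable $a,v$ over $k[G]$. Finally, clear the denominators of $u$ by an integer that is a unit in $k$.
\end{proof}

Symmetric rings need not be even finitely $G$-dense. This happens already for a group von Neumann algebra, contrary to \cite[Lemma 2.2]{Ye}.

\begin{example}
Let $G=\Z$. Then $\mathcal N_{\R}G$ is the ring of functions $f\in L^\infty(S^1)$ with $f(\bar z)=\overline{f(z)}$. Enumerate the nonzero pairs $(a_j,b_j)\in\Lambda^2$, and partition $S^1$ into conjugation-invariant sets $E_j$ of positive measure. On $E_j$ put
\[
(f,g)=(b_j,-a_j)\big/\sqrt{|a_j|^2+|b_j|^2}.
\]
Since $|f|^2+|g|^2=1$, the row $(f,g)$ maps $\Lambda^2\otimes_\Lambda\mathcal N_{\R}G$ onto $\mathcal N_{\R}G$. But $fa_j+gb_j$ vanishes on $E_j$, so the image of $\Lambda^2$ contains no basis.
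\end{example}

\section{The simultaneous plus-construction}\label{constr}

We say that a CW pair $(W,X)$ \emph{realizes} $\alpha$ if it satisfies (ii). We write $C_*(W,X)$ for its cellular chain complex of free $\Lambda$-modules. We need a relative form of Hopf's sequence (cf.\ \cite[Lemma 2.2]{HRS} and \cite[Section 3]{Ye}).

\begin{lemma}\label{hopf}
Let $(W,X)$ realize $\alpha$ and let $V$ be a $\Lambda$-module. Then $H_1(W,X;V)\cong H_1(G,\pi;V)$, and there is an exact sequence
\[
\pi_2(W)\otimes_\Lambda V\to H_2(W,X;V)\to H_2(G,\pi;V)\to0.
\]
If $\alpha$ is surjective with kernel $K$, then $H_1(G,\pi;V)=0$ and $H_2(G,\pi;V)\cong K_{\rm ab}\otimes_\Lambda V$.
\end{lemma}

\begin{proof}
Build $B\pi$ from $X$, and then $BG$ from $W\cup_XB\pi$, with cells of dimension at least $3$. Since $\pi_2(W)\to\pi_2(W\cup_XB\pi)$ is onto, the $3$-cells in the second step can be attached along generators of $\pi_2(W)$. Comparing $C_*(W,X)$ with $C_*(BG,B\pi)$ gives the first two assertions.

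If $\alpha$ is surjective, choose $W$ with relative $2$-cells only. Then $H_1(G,\pi;V)=0$ and $H_2(G,\pi;V)=H_2(G,\pi;\Lambda)\otimes_\Lambda V$. Finally, $H_2(G,\pi;\Lambda)\cong H_1(\pi;\Lambda)=K_{\rm ab}$.
\end{proof}

By the long exact sequences, (\ref{hom}) is equivalent to $H_2(G,\pi;R)=0$. Likewise, (iii) together with the injectivity of $H_1(\alpha;R)$ is equivalent to
\begin{equation}\label{rel}
H_q(Y,X;R)=0\quad\text{for all }q\ge2.
\end{equation}

Suppose that $(W,X)$ realizes $\alpha$ and has relative cells of dimensions $1$ and $2$ only. Let $d_2:C_2\to C_1$ be its chain complex and $h:\pi_2(W)\to C_2$ the Hurewicz map. Given free $\Lambda$-modules $E,F$ and a homomorphism
\[
\theta:F\to\pi_2(W)\oplus E,
\]
wedge $W$ with one $2$-sphere for each basis element of $E$. Then attach $3$-cells along the images under $\theta$ of a basis of $F$. The resulting complex $Y(\theta)$ satisfies (i) and (ii), and its relative chain complex is
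\[
F\xrightarrow{\ \partial=(h\oplus1)\theta\ }C_2\oplus E\xrightarrow{\ (d_2,0)\ }C_1.
\]
Let a subscript $R$ denote $-\otimes_\Lambda R$, and let $Z$ and $B$ be the kernel and the image of $(d_2)_R$. Then (\ref{rel}) holds for $Y(\theta)$ exactly when
\begin{equation}\label{goal}
\partial_R\text{ maps }F_R\text{ isomorphically onto }Z\oplus E_R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reduction to finite matrices.} Let $x_1,\dots,x_r$ generate $\pi$. Wedge $X$ with a finite presentation complex of $G$, and attach $2$-cells along the loops $x_j\alpha(x_j)^{-1}$. This gives a pair $(W,X)$ realizing $\alpha$, with $C_1$ and $C_2$ of finite rank. For every admissible $R$, the cokernel $H_1(G,\pi;R)$ of $(d_2)_R$ is projective. Hence $B$ and $Z$ are direct summands of $(C_1)_R$ and $(C_2)_R$.

We claim that there are a free $\Lambda$-module $C_3$ of finite rank and a map $\eta:C_3\to\pi_2(W)$ such that $d_3=h\eta$ satisfies
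\begin{equation}\label{exact}
\im(d_3)_R=Z
\end{equation}
for every ring under consideration. In case (a) there is one such ring, or two if $R_0$ is included. For each of them $Z$ is finitely generated, and by Lemma \ref{hopf} it is generated by spherical classes. So finitely many classes suffice.

In case (b), let $X_0$ be a finite presentation complex of $\pi$ on the generators $x_j$, and construct $W_0$ from $X_0$ as above. We may take $W=W_0\cup_{X_0}X$, for a cellular map $X_0\to X$ inducing the identity of $\pi$. Then $C_*(W_0,X_0)=C_*(W,X)$. Since $W_0$ is a finite $2$-complex and $G$ is of type $\mathrm F_3$, the module $\pi_2(W_0)$ is finitely generated by Schanuel's lemma. Define $\eta$ by a finite set of generators. Lemma \ref{hopf} for $(W_0,X_0)$ gives (\ref{exact}) for all admissible rings.

\emph{Step 2: adapted matrices.} Both $d_2$ and $d_3$ are split over all the rings under consideration. We choose $\Lambda$-maps
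\[
u:C_2\to C_3,\qquad s:C_1\to C_2
\]
that are adapted to $d_3$ and $d_2$, respectively, over all these rings. If no $R_0$ is given, take $u=d_3^*$ and $s=d_2^*$, by Lemma \ref{adj}.

If $R_0$ is given, then over $R_0$ the modules $B$ and $Z$ are stably free, because the cokernel of $d_2$ is. Wedging $W$ with a disc, made of one $1$-cell and one $2$-cell, adds a free summand to $B$. Wedging with a $2$-sphere, and adding its class to $C_3$, adds a free summand to $Z$. Both operations preserve the conclusions of Step 1. After finitely many of them $B$ and $Z$ are free over $R_0$, and Lemma \ref{both} supplies $u$ and $s$.

Put $\gamma=d_3u$ and $\delta=sd_2$. Over each ring under consideration, $\gamma$ has image in $Z$ and restricts to an automorphism of $Z$. The map $\delta$ vanishes on $Z$, and on $(C_2)_R/Z\cong B$ it induces the automorphism $d_2s$.

\emph{Step 3: the attaching maps.} We use a form of the Eilenberg swindle in which $\gamma$ and $\delta$ take the place of complementary projections. Let $F=\bigoplus_{j\ge0}C_2$ and $E=\bigoplus_{j\ge1}C_2$, and define
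\[
\theta(c_0,c_1,c_2,\dots)=(\eta uc_0,\ \gamma c_1+\delta c_0,\ \gamma c_2+\delta c_1,\ \dots).
\]
Identify $C_2\oplus E$ with $F$. On the submodule $\bigoplus_{j\ge0}Z$ of $F_R$, the map $\partial_R$ is $\gamma$ in each coordinate, so it is an automorphism of this submodule. On the quotient $\bigoplus_{j\ge0}B$ it induces
\[
(b_0,b_1,\dots)\mapsto(0,d_2sb_0,d_2sb_1,\dots),
\]
which is injective with image $\bigoplus_{j\ge1}B$. The preimage of $\bigoplus_{j\ge1}B$ in $F_R$ is $Z\oplus E_R$. Thus (\ref{goal}) holds, and (a), (b) and (c) follow.

For (d), take instead $F=C_2$, $E=C_1$ and
\[
\theta(c)=(\eta uc,\ d_2c).
\]
Then $\partial_R$ maps $Z$ isomorphically onto $Z\oplus0$, and on the quotients it induces the inclusion $B\to(C_1)_R$. This is onto when $H_1(G,\pi;R)=0$, so (\ref{goal}) holds again.
\end{proof}

The next proof removes denominators by enlarging matrices. This device is standard in noncommutative localization \cite{Co} and in homology surgery \cite{Vo}.

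\begin{proof}[Proof of Theorem \ref{general}]
Assume (B). Choose $(W,X)$ realizing $\alpha$, with possibly infinitely many relative cells of dimensions $1$ and $2$, and work over $\Rat$. The exact sequence
\[
0\to Z\to(C_2)_{\Rat}\to(C_1)_{\Rat}\to N\to0
\]
shows that $Z$ is projective. After wedging $W$ with sufficiently many $2$-spheres, $Z$ is free, by the Eilenberg swindle. Let $(z_j)$ be a basis.

By Lemma \ref{hopf}, each $z_j$ is a finite $\Rat$-linear combination of spherical classes. Each coefficient is an entry of the inverse of a matrix over $\Lambda$. Taking the block sum of these matrices, we can write
\[
z_j=h\eta_jT_j^{-1}q_j.
\]
Here $\eta_j:\Lambda^{n_j}\to\pi_2(W)$, $q_j\in\Lambda^{n_j}$, and $T_j\in M_{n_j}(\Lambda)$ is invertible over $\Rat$. Put $E=\bigoplus_j\Lambda^{n_j}$ and $F=\bigoplus_j\Lambda^{n_j+1}$, and let $\theta$ be $\left(\begin{smallmatrix}\eta_j&0\\T_j&q_j\end{smallmatrix}\right)$ on the $j$-th summand. The identity
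\[
\begin{pmatrix}h\eta_j&0\\T_j&q_j\end{pmatrix}
\begin{pmatrix}1&T_j^{-1}q_j\\0&-1\end{pmatrix}
=\begin{pmatrix}h\eta_j&z_j\\T_j&0\end{pmatrix}
\]
shows that (\ref{goal}) holds over $\Rat$. So for $Y=Y(\theta)$ the complex $C_*(Y,X)_{\Rat}$ is a free resolution of $N$, shifted by one degree. Consequently
\begin{equation}\label{tor}
H_q(Y,X;R)\cong\Tor^{\Rat}_{q-1}(N,R),
\end{equation}
and (A) follows.

Conversely, assume (A) and one of the additional hypotheses. Let $d_3,d_2$ now denote the differentials of $C_*=C_*(Y,X)$. By (\ref{rel}), over $R$ the map $d_3$ is injective with image $\ker d_2$. Let $t$ consist of finitely many columns of $d_3$. It has finitely many nonzero rows, so we regard it as a finite matrix. We claim that $t$ is left invertible over $R$.

If $H_1(G,\pi;R)$ has flat dimension at most $1$, then $\im(d_2)_R$ is flat. By Villamayor's criterion \cite[Theorem 4.23]{La}, there is then a map $(C_2)_R\to\ker(d_2)_R$ fixing any given finite subset of $\ker(d_2)_R$. Applying this to the columns of $t$ and composing with $d_3^{-1}$ proves the claim.

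If $R$ is a $C^*$-algebra, put $a=t^*t$. By functional calculus the matrices $t(a+1/n)^{-1/4}$ converge in norm to a matrix $w$ with $wa^{1/4}=t$. By continuity $d_2w=0$, so $w=d_3c$ for some matrix $c$. Since $d_3$ is injective, $ca^{1/4}$ is the inclusion of the chosen coordinates in $(C_3)_R$. Hence the self-adjoint matrix $a^{1/4}$ is left invertible, and therefore invertible. So $t^*t$ is invertible, and the claim follows.

Next, there is a matrix $v$ over $\Lambda$ such that $vt$ is square and invertible over $R$. If $R$ is symmetric, take $v=t^*$ and apply Lemma \ref{adj} to the surjection $t^*$. If $R$ is approximable, approximate a left inverse of $t$ over $k[G]$ and clear denominators.

Now let $z\in(C_2)_{\Rat}$ be a cycle. Over $R$ we have $z=tc$ for some such $t$ and some column $c$. Then $c=(vt)^{-1}vz$ has entries in $\Rat$. Thus $H_2(Y,X;\Rat)=0$. Also $H_3(Y,X;\Rat)=0$, because $\Rat\subseteq R$. So $C_*(Y,X)_{\Rat}$ is a shifted free resolution of $N$ of length at most $2$. Lemma \ref{hopf} and (\ref{tor}) give (B).
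\end{proof}

\section{Applications}\label{appl}

\subsection{Killing a normal subgroup}

\begin{corollary}\label{plus}
Let $\pi=\pi_1(X)$ be finitely presented, and let $G=\pi/K$ be of type $\mathrm F_3$. One can attach finitely many cells to $X$, obtaining $Y$ with {\rm(i)} and {\rm(ii)}, so that for every unitary representation of $G$ on a Hilbert space $V$,
\[
H_*(Y,X;V)=0\quad\Longleftrightarrow\quad K_{\rm ab}\otimes_\Lambda V=0.
\]
If $K=[\pi,K]$, then $X\to Y$ can also be made an integral homology equivalence.
\end{corollary}

\begin{proof}
Take $Y$ from Theorem \ref{main}(b),(d). The implication from left to right follows from Lemma \ref{hopf}. For the converse, note that in Step 1 the map $d_2$ is onto and $K_{\rm ab}=\ker d_2/\im d_3$. So $K_{\rm ab}$ has a finite presentation matrix. If this matrix is surjective over $V$, it has a right inverse over the algebra $\mathcal B(V)$ of bounded operators. Then $\mathcal B(V)$ is admissible, so $C_*(Y,X)$ is contractible over $\mathcal B(V)$ and hence acyclic over $V$. For the last statement, use (c) with $R_0=\Z$.
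\end{proof}

For arbitrary $\pi$ and $K$, and one symmetric or approximable $G$-ring $R$, Theorem \ref{general} says that an $R$-homology equivalence satisfying (i) and (ii) exists if and only if $K_{\rm ab}\otimes_\Lambda\Rat=0$.

\subsection{Moore spaces and acyclic complexes}

We use three facts from \cite[Chapter 8]{Lu}. The ring $\mathcal UG$ is von Neumann regular. The $L^2$-Betti numbers of the universal cover of $Y$ are $b_q^{(2)}(Y)=\dim H_q(Y;\mathcal UG)$. A finitely generated projective $\mathcal UG$-module of dimension zero is zero. It follows that, for $G$ of type $\mathrm F_3$ and $q\le2$, we have $b_q^{(2)}(G)=0$ if and only if $H_q(G;\mathcal UG)=0$.

\begin{corollary}\label{moore}
A group $G$ of type $\mathrm F_3$ is the fundamental group of a $3$-complex $Y$ with the following properties.
\begin{enumerate}
\item[(1)] $H_q(Y;V)=0$ for $q\ge2$, for every finite-dimensional unitary representation $V$ with $H_2(G;V)=0$.
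\item[(2)] If $b_2^{(2)}(G)=0$, then $b_q^{(2)}(Y)=0$ for $q\ge2$.
\item[(3)] If $H_1(G;\Z)$ is torsion-free and $H_2(G;\Z)=0$, then $Y$ is an $M(G,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Finitely presented modules over $\operatorname{End}(V)$ and over $\mathcal UG$ are projective. Apply Theorem \ref{main}(b) to a point, with $R_0=\Z$ in case (3).
\end{proof}

\begin{corollary}\label{acyclic}
A group $G$ of type $\mathrm F_3$ is the fundamental group of a finite $3$-complex that is acyclic over every symmetric $G$-ring $R$ with $H_q(G;R)=0$ for $q\le2$. In particular, $G$ is the fundamental group of a finite complex with vanishing $L^2$-Betti numbers if and only if $b_q^{(2)}(G)=0$ for $q\le2$.
\end{corollary}

\begin{proof}
Let $X$ be a point. Each such $R$ is admissible, since $H_1(G,1;R)\cong R$. Take $W$, $\eta$ and $u$ from Steps 1 and 2, and let $d_1:C_1\to\Lambda$ be the first differential of $W$. Define
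\[
\theta:C_2\oplus\Lambda\to\pi_2(W)\oplus C_1,\qquad
\theta(c,\lambda)=(\eta uc,\ d_2c+d_1^*\lambda).
\]
Over $R$, the map $d_1$ is onto with kernel $B$, and $d_1d_1^*$ is invertible by Lemma \ref{adj}. Hence $(b,\lambda)\mapsto b+d_1^*\lambda$ is an isomorphism $B\oplus R\to(C_1)_R$. As in the proof of (d), this gives (\ref{goal}), so $Y(\theta)$ is acyclic over $R$. For the last statement take $R=\mathcal UG$. Necessity follows from Lemma \ref{hopf}.
\end{proof}

\subsection{Zero-in-the-spectrum for infinitely presented groups}

We first find a module that distinguishes continuous from smooth functions on a torus. Let $H=\Z^2$, with generators $x,y$, and identify $C_r^*(H)$ with $C(T^2)$. Put $\kappa=\Q(i)$ and
\[
M=\kappa((t))/\kappa[[t]],
\]
where $x$ and $y$ act as the power series $e^t$ and $e^{it}$.

\begin{lemma}\label{module}
We have $M\otimes_{\Z[H]}C^*_{\R}(H)=0$, where $C^*_{\R}(H)$ is the real group $C^*$-algebra. On the other hand, $m\otimes1\ne0$ in $M\otimes_{\Z[H]}C^\infty(T^2)$ for every nonzero $m\in M$.
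\end{lemma}

\begin{proof}
Since $\kappa\otimes_\Q C^*_{\R}(H)=C(T^2)$, the first module is $M\otimes_{\kappa[H]}C(T^2)$. Let $m\in M$ be annihilated by $t^n$, with $n\ge2$. Then $m$ is annihilated by $(x-1)^n$ and by
\[
f=y-\sum_{j<n}\binom ij(x-1)^j\in\kappa[H].
\]
The function $\rho=|f|^2+|x-1|^{2n}$ lies in the ideal of $C(T^2)$ generated by these two elements, and it vanishes only at $(1,1)$. In the coordinates $x=e^{i\xi}$, $y=e^{i\psi}$ we have $f=\xi+i\psi+O(\xi^2+\psi^2)$. Hence $(x-1)^3/\rho$ extends continuously to $T^2$, and so $m(x-1)^3\otimes1=0$. As $M(x-1)=M$, the first assertion follows.

Smooth functions have rapidly decreasing Fourier coefficients. Therefore
\[
\sum a_{pq}x^py^q\mapsto\sum_{j\ge0}\Big(\sum a_{pq}(p+iq)^j\Big)\frac{t^j}{j!}
\]
defines a $\Z[H]$-linear map $C^\infty(T^2)\to\C[[t]]$ sending $1$ to $1$. It induces a map $M\otimes_{\Z[H]}C^\infty(T^2)\to\C((t))/\C[[t]]$ sending $m\otimes1$ to $m$.
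\end{proof}

We now realize $M$ in the second homology of a group. We use the product of three free groups, as in \cite{FW}, and a computation for graph products of the kind made in \cite{DO}.

\begin{proof}[Proof of Theorem \ref{counter}]
Choose a countable connected flag complex $L$ with a simplicial $H$-action such that $H_1(L;\Z)\cong M$ as right $\Z[H]$-modules. For instance, take an iterated barycentric subdivision of the $2$-skeleton of the bar construction on the abelian group $M$. Let $\Phi$ be the free group on $a,b$, and let $P=\Phi^3$. Let $\Gamma$ be the graph product of copies of $P$ over $L$. Thus $\Gamma$ is the free product of one copy of $P$ for each vertex, modulo the relations that adjacent copies commute. Put
\[
G=\Gamma\rtimes H,\qquad A=C_r^*(G),
\]
and let $\Rat$ be the rational closure in $A$. We claim that, for $V=A$ and for $V=\Rat$,
\begin{equation}\label{calc}
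H_0(G;V)=H_1(G;V)=0,\qquad H_2(G;V)\cong M\otimes_{\Z[H]}V.
\end{equation}

Since $\Phi$ is not amenable, Kesten's criterion shows that $\Delta=4-a-a^{-1}-b-b^{-1}$ is invertible in $C_r^*(\Phi)$. So for every copy of $\Phi$ in $G$, the element $\Delta$ acts invertibly on $V$. Suppose that $Q\times\Phi\le G$ and $H_j(Q;V)=0$ for $j<n$. Then $H_j(Q\times\Phi;V)=0$ for $j<n$, and
\[
H_n(Q\times\Phi;V)=H_0(\Phi;H_n(Q;V))=0,
\]
because $\Delta$ lies in the augmentation ideal. For a simplex $\sigma$ of $L$, let $P_\sigma$ be the product of its vertex groups. By induction, $H_j(P_\sigma;V)=0$ for $j\le2$ and $\sigma\ne\emptyset$.

Let $U$ be the realization of the poset of cosets $gP_\sigma$, where $g\in\Gamma$ and $\sigma$ is a simplex of $L$ or is empty. This is the right-angled building of $\Gamma$. It is contractible by \cite{Da} when $L$ is finite, and hence in general by passing to the union over finite full subcomplexes. The group $G$ acts on $U$ and preserves the subcomplex $U'$ given by $\sigma\ne\emptyset$.

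The $\Gamma$-stabilizers of the simplices of $U'$ are conjugates of groups $P_\sigma$ with $\sigma\ne\emptyset$. Thus the equivariant homology $H_j^\Gamma(U';V)$ vanishes for $j\le2$, and then so does $H_j^G(U';V)$. The complex $C_*(U,U')$ is induced from the $H$-complex $C_*(\operatorname{Cone}L,L)$, with $L$ barycentrically subdivided. For $j\le2$ we obtain
\[
H_j(G;V)\cong H_j^G(U,U';V)\cong H_j^H(\operatorname{Cone}L,L;V).
\]
The pair $(\operatorname{Cone}L,L)$ has integral homology $0,0,M$ in degrees $0,1,2$. This proves (\ref{calc}).

As $A$ is a $C^*_{\R}(H)$-module, Lemma \ref{module} and (\ref{calc}) give $H_j(G;A)=0$ for $j\le2$.

Next let $\mathbb E:A\to C_r^*(H)=C(T^2)$ be the conditional expectation. It is $\Z[H]$-linear and unital. A character $\chi\in T^2$ of $H$ extends to $G$ through the retraction $G\to H$. It defines an automorphism $\beta_\chi$ of $A$ with $\beta_\chi(g)=\chi(g)g$. If a matrix $D$ over $\Lambda$ is invertible over $A$, then $\beta_\chi(D^{-1})=\beta_\chi(D)^{-1}$ is a smooth function of $\chi$, because $\beta_\chi(D)$ is a trigonometric polynomial. Since $\mathbb E(c)(\chi)=\mathbb E(\beta_\chi c)(1)$ for $c\in A$, it follows that $\mathbb E(\Rat)\subseteq C^\infty(T^2)$.

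By the second part of Lemma \ref{module}, $H_2(G;\Rat)\cong M\otimes_{\Z[H]}\Rat$ is therefore nonzero. So (B) in Theorem \ref{general} fails when $X$ is a point, and hence so does (A). After collapsing a maximal tree, any complex of dimension at most $3$ is obtained from a point as in (i). Thus no such complex with fundamental group $G$ is acyclic over $A$.
\end{proof}

\subsection{The hypotheses of Theorem \ref{main}}\label{sharp}

Theorem \ref{counter} shows that the finiteness assumption in Theorem \ref{main}(a) cannot be omitted. We now treat the other hypotheses. The first example also shows that density cannot simply be deleted from Ye's theorem.

\begin{example}[Symmetry]
Let $G$ be free on $x,y$, and let $\alpha:G\times\Z\to G$ be the projection. Put $S=\Q[x^{\pm1},y^{\pm1}]$. Let $R$ be its Kronecker function ring, obtained from $S[w]$ by inverting the polynomials whose coefficients have no common prime factor. By Gauss's lemma, $R$ is a unique factorization domain with the same primes as $S$, and $R\cap\operatorname{Frac}S=S$. For non-associate primes $p,q$ of $S$ the element $p+qw$ is a unit. So $R$ is a principal ideal domain. By Lemma \ref{hopf}, $H_1(G,\pi;R)=0$ and $H_2(G,\pi;R)=R/(x-1,y-1)=0$.

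Suppose that $Y$ satisfies (ii) and (iii), so that $H_*(Y,X;R)=0$. Submodules of free $\Q[G]$-modules are free \cite{Co}. Hence the inclusion $T$ of the $2$-boundaries in the $2$-cycles of $C_*(Y,X)\otimes\Q$ is a map of free modules, and it is a direct summand of that complex. It is invertible over $R$, hence over $\operatorname{Frac}R$, and hence over $\operatorname{Frac}S$. Its inverse has entries in $R\cap\operatorname{Frac}S=S$, so $(\operatorname{coker}T)\otimes_{\Q[G]}S=0$. This is impossible, since $\operatorname{coker}T$ maps onto $H_2(G,\pi;\Q[G])=\Q$.
\end{example}

The remaining examples use one obstruction.

\begin{lemma}\label{dvr}
Let $(Y,X)$ realize $\alpha$. Let $V$ be a torsion-free module over a discrete valuation ring with uniformizer $\varpi$, with a linear action of $G$. If $H_3(Y,X;V/\varpi V)=0$ and $H_2(Y,X;V[1/\varpi])=0$, then $H_2(G,\pi;V)=0$.
\end{lemma}

\begin{proof}
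By the first hypothesis, $\varpi$ acts injectively on $H_2(Y,X;V)$. By the second, every element is killed by a power of $\varpi$. So this group is zero, and Lemma \ref{hopf} applies.
\end{proof}

In applying the lemma, we use that a representation over a subfield of $\R$ or $\C$ is a direct summand of its scalar extension.

\begin{example}[Injectivity on $H_1$]
Let $\alpha:\Z^2\to G=\langle t\rangle$ be a projection. Let $R=\C\times\C$ with $\phi(t)=(1,\zeta)$, where $\zeta$ is transcendental and $|\zeta|=1$. Then $H_2(G;R)=0$ and $H_1(G,\pi;R)=0$. If $Y$ satisfied (ii) and (iii), we would have $H_3(Y,X;\Q)=0$. Moreover, $H_2(Y,X;\Q(t))$ would embed in $H_1(\pi;\Q(t))=0$. This contradicts Lemma \ref{dvr} for $V=\Q[t]_{(t-1)}$, since $H_2(G,\pi;V)=\Q$.
\end{example}

\begin{example}[Projectivity]
Let $D=\Z/2*\Z/2$, and let $\epsilon$ be the character that is $-1$ on both generators. Let $\rho_t$ send the generators to the orthogonal reflections of the plane fixing $(1,0)$ and $(1,t)$. This representation is defined over $\Q[t,(1+t^2)^{-1}]$, and $\rho_0=1\oplus\epsilon$. By the Mayer--Vietoris sequence, the rational homology of $D$ with coefficients $1$ or $\epsilon$ is $\Q$, in degree $0$ or $1$ respectively. Over any commutative algebra over the ring of definition, $H_1(D;\rho_t)$ and $H_0(D;\rho_t)$ are the kernel and the cokernel of multiplication by $t$, and the higher groups vanish.

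Let $G=D^3$ and let $X$ be a point. Map $G$ to the real $C^*$-algebra
\[
R=M_2(C([0,1],\R))\times\R\times M_2(\R)
\]
by $\rho_t\boxtimes1\boxtimes\epsilon$, $\epsilon\boxtimes\epsilon\boxtimes\epsilon$ and $\epsilon\boxtimes\rho_\tau\boxtimes\epsilon$. Here $t$ is the coordinate on $[0,1]$ and $\tau\in\R$ is transcendental. The K\"unneth formula gives $H_2(G;R)=0$, so (\ref{hom}) holds.

Suppose that $Y$ satisfies (ii) and (iii). Reducing the first factor modulo the non-zero-divisor $t$ gives $H_3(Y;\epsilon\boxtimes1\boxtimes\epsilon)=0$. Take $V=\epsilon\boxtimes\rho_t\boxtimes\epsilon$ over $\Q[t]_{(t)}$. Together with the second factor we get $H_3(Y;V/tV)=0$, and the third factor gives $H_2(Y;V[1/t])=0$. But $H_2(G;V)=\Q$, contradicting Lemma \ref{dvr}.
\end{example}

\begin{example}[Type $\mathrm F_3$]
Let $\Phi$ be free on $z,t$, let $K$ be the normal closure of $z$, and put $P=\Phi\times\Z$. The folding map and the quotient by $K$ embed the finitely generated group $Q=P*_KP$ in $P'=P\times(P/K*P/K)$. The group $G=P'*_QP'$ is finitely presented and maps onto $P$. Make a $\Q[\Phi]$-module $V$ into a $G$-module by letting the generator of the factor $\Z$ of $P$ act as $-1$. Then $H_*(P;V)=H_*(P';V)=0$, and two Mayer--Vietoris sequences give $H_2(G;V)\cong H_0(K;V)$.

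Let $V_0=\C$, with $z,t$ acting as algebraically independent numbers of modulus one. For $n\ge1$ let $V_n$ have orthonormal basis $(e_j)_{j\in\Z/2n}$. Put $te_j=e_{j+1}$, and let $z$ negate $e_n$ and fix the other $e_j$. Then $H_0(K;V_n)=0$ for all $n\ge0$. So all the rings $\operatorname{End}(V_n)$ are admissible for $1\to G$.

Suppose that one $3$-complex $Y$ satisfies (ii) and (iii) for all of them. Let $z$ act trivially on $\Q[t^{\pm1}]$. A $3$-chain with coefficients in $\Q[t^{\pm1}]$ and its boundary involve only finitely many powers of $t$ and elements of $G$. So for large $n$ the substitution $t^j\mapsto e_j$ takes a given nonzero $3$-cycle to a nonzero $3$-cycle over $V_n$. Hence $H_3(Y;\Q[t^{\pm1}])=0$, and therefore $H_3(Y;\Q(t))=0$. From $V_0$ we get $H_2(Y;\Q(t,z))=0$. This contradicts Lemma \ref{dvr} for $V=\Q(t)[z]_{(z-1)}$, since $H_2(G;V)=\Q(t)$.
\end{example}

\begin{example}[Parts (c) and (d)]
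Let $G=\Z/2$, let $X$ be a point, and let $R=\R[G]$, which is admissible and symmetric. A complex $Y$ satisfying (i)--(iii) cannot be finite. Its Euler characteristic would be $1$ when computed with the trivial character, and $0$ with the sign character. So infinitely many cells are needed in (a) in general.

Nor can $Y$ satisfy (iii) for $R_0=\Z$, although $\Z$ is a principal ideal domain satisfying (\ref{hom}). Otherwise $H_3(Y;\Z/2)=0$, and Lemma \ref{dvr} would apply to the sign representation $V$ over $\Z_{(2)}$, for which $H_2(G;V)=\Z/2$. So in (c) the conditions on $H_1(G,\pi;R_0)$ cannot be replaced by the assumption that $R_0$ is a principal ideal domain.
\end{example}

\end{document}
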